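\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{Positive degree thresholds for matchings in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact minimum positive $d$-degree that forces a matching of any prescribed size in a large $k$-uniform hypergraph with no isolated vertex. Let $k\ge3$ and $1\le d\le k-1$, let $n$ be large in terms of $k$, and let $2\le s\le n/k$. If each of the $n$ vertices lies in an edge, and each $d$-set lies either in no edge or in more than
$\max\{\binom{n-d}{k-d}-\binom{n-d-s+1}{k-d},\binom{(k-1)s-d}{k-d}\}$
edges, then there are $s$ disjoint edges. The bound is attained for all $k$, $d$ and $s$, including the case of perfect matchings.
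\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} is a hypergraph all of whose edges have exactly $k$ vertices. A \emph{matching} is a set of disjoint edges, and it is \emph{perfect} if no vertex is left uncovered. For a vertex set $F$ of a $k$-graph $H$, we let $\deg(F)$ count the edges that contain $F$. The minimum of $\deg(F)$ over all $d$-sets is the \emph{minimum $d$-degree} $\delta_d(H)$.

A central question on dense hypergraphs is how large $\delta_d(H)$ must be to force a matching of size $s$. For perfect matchings, R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} settled the case $d=k-1$, and H\`an, Person and Schacht \cite{HPS} conjectured that the general threshold is
\begin{equation}\label{eq:hps}
\left(\max\left\{\frac12,\ 1-\Big(1-\frac1k\Big)^{k-d}\right\}+o(1)\right)\binom{n}{k-d}.
\end{equation}
By reductions in \cite{AFH,FJ}, this follows from the recent proofs of Feige's inequality; see \cite{MS} for an account. Han, Lu, Wang and Yuan \cite{HLWY} then obtained the exact threshold for large $n$. Smaller matchings are treated, for instance, in \cite{BDE,FLMW,KOT}.

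For $d\ge2$, these theorems say nothing about a $k$-graph in which even one pair of vertices lies in no edge. Call two vertices \emph{adjacent} if some edge contains both. Zhang, Zhao and Lu \cite{ZZL} imposed a degree sum condition on adjacent vertices only, and found the exact bound that forces a perfect matching in a large $3$-graph with no isolated vertex. The idea of their proof is that the vertices of small degree are pairwise non-adjacent. Either they are numerous enough to obstruct a perfect matching, or they can be covered first and the matching completed afterwards.

We study a different parameter, for which a large set of pairwise non-adjacent vertices is again an obstruction. Call a vertex set \emph{supported} if it lies in an edge. The \emph{minimum positive $d$-degree} is
\[
\delta_d^+(H)=\min\{\deg(D): D \text{ is a supported $d$-set}\},
\]
with $\delta_d^+(H)=0$ if $H$ has no edge. It was introduced for $d=k-1$ by Balogh, Lemons and Palmer \cite{BLP}, and Pikhurko \cite{Pik} studied it for general $d$ in Tur\'an problems. Which value of $\delta_d^+(H)$ forces a perfect matching when $H$ has no isolated vertex?

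For $d=1$ this is the vertex degree problem above. For $d=k-1$, Halfpap and Magnan \cite{HM} gave the answer when $k=3$, and came within an additive constant when $k\ge4$. Mycroft and Z\'arate-Guer\'en \cite{MZ} closed the gap for large $n$: the sharp condition is $\delta^+_{k-1}(H)\ge (k-1)n/k-(k-2)$. For $2\le d\le k-2$ we know of no earlier answer, even an asymptotic one. We answer the question exactly, for every $d$ and for matchings of every size.

There are two extremal examples. In the notation of \cite{ZZL}, let $H^j_{n,k,s}$ be the $k$-graph on $n$ vertices whose edges are the $k$-sets with at least $j$ vertices in a fixed set $T$ of size $js-1$. It has no $s$ disjoint edges, and it has no isolated vertex when $s\ge2$ and $j<k$. In $H^1_{n,k,s}$ the least positive degree belongs to the $d$-sets that miss $T$. In $H^{k-1}_{n,k,s}$ it belongs to the $d$-sets with exactly one vertex outside $T$. These degrees are, respectively,
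\[
f(n,s)=\binom{n-d}{k-d}-\binom{n-d-s+1}{k-d}\qquad\text{and}\qquad g(s)=\binom{(k-1)s-d}{k-d}.
\]
Our main theorem says that one of the two examples is always optimal.

\begin{theorem}\label{thm:main}
For every $k\ge3$ there is $n_0$ with the following property. Let $1\le d\le k-1$, $n\ge n_0$ and $2\le s\le n/k$. Every $k$-graph $H$ on $n$ vertices with no isolated vertex and with
\[
\delta_d^+(H)>\max\{f(n,s),\,g(s)\}
\]
has a matching of size $s$.
\end{theorem}

In particular, the positive $d$-degree threshold for perfect matchings is
\[
\left(\max\left\{\Big(1-\frac1k\Big)^{k-d},\ 1-\Big(1-\frac1k\Big)^{k-d}\right\}+o(1)\right)\binom n{k-d}.
\]
The term $1/2$ of \eqref{eq:hps}, which comes from parity, has disappeared. When $(1-1/k)^{k-d}<1/2$, which is roughly the range $d<(1-\ln2)k$, Theorem~\ref{thm:main} strengthens the theorem of \cite{HLWY}: the same exact bound suffices if it is required of the supported $d$-sets only. The case $d=k-1$, $s=n/k$ is the theorem of \cite{MZ}. The proof also covers $d=1$, for which we claim no novelty.

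When $s$ is linear in $n$, we deduce Theorem~\ref{thm:main} from a stability theorem. Given a partition $X\cup Y$ of the vertex set, a $k$-set has \emph{type} $X^iY^{k-i}$ if exactly $i$ of its vertices are in $X$.

\begin{theorem}\label{thm:stab}
For all $k\ge3$ and $\varepsilon>0$ there are $\gamma>0$ and $n_0$ with the following property. Let $1\le d\le k-1$, $n\ge n_0$ and $\varepsilon n\le s\le n/k$. Let $H$ be a $k$-graph on $n$ vertices with no isolated vertex, with no matching of size $s$, and with $\delta_d^+(H)\ge\max\{f(n,s),g(s)\}-\gamma n^{k-d}$. Then $V(H)$ has a partition $X\cup Y$ such that all but at most $\varepsilon n^k$ sets of type $XY^{k-1}$ are edges, and one of the following holds.
\begin{itemize}
\item[(i)] $d\ge2$, $\big||Y|-(k-1)s\big|\le\varepsilon n$, and $X$ contains at most $\varepsilon n^2$ adjacent pairs.
\item[(ii)] $d\le k-2$, $\big||X|-s\big|\le\varepsilon n$, the set $Y$ spans at most $\varepsilon n^k$ edges, and all but at most $\varepsilon n^k$ sets of type $X^2Y^{k-2}$ are edges.
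\end{itemize}
\end{theorem}

Section 2 lays out the plan and the tools. Section 3 deals with matchings of sublinear size. Theorems \ref{thm:stab} and \ref{thm:main} are proved in Sections 4 and 5. In Section 6 we allow isolated vertices, which yields a positive degree analogue of the Erd\H os Matching Conjecture, and we pose two problems.

\medskip
\noindent{\bf Notation:} We put $m=k-d$ and $V=V(H)$, and $\nu(H)$ is the largest size of a matching in $H$. We shorten $F\cup\{v\}$ and $F\setminus\{v\}$ to $F+v$ and $F-v$. For a supported set $F$, let $\Gamma(F)=\Gamma_H(F)$ be the set of vertices $v\notin F$ for which $F+v$ is supported. The members of $\Gamma(\{v\})$ are the \emph{neighbors} of $v$. For a function $w$ on vertices, $w(F)=\sum_{v\in F}w(v)$.

\section{Preliminaries and proof outline}

We prove both theorems by contradiction, fixing $k$ and $d$ and taking a sequence of counterexamples with $n\to\infty$. Asymptotic notation refers to this sequence, and estimates are uniform over the vertices or sets to which they apply. \emph{Almost all} $i$-sets of a given kind means all but $o(n^i)$ of them. We pass to subsequences freely, so we may assume that $s/n\to x\in[0,1/k]$. Put
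\[
\varphi=\max\{1-(1-x)^m,\ ((k-1)x)^m\}.
\]
In both proofs we have
\begin{equation}\label{eq:deg}
\delta_d^+(H)\ge(\varphi-o(1))\binom nm .
\end{equation}
If $A$ is an $h$-set disjoint from a $d$-set $D$, then exactly $f(n,h+1)$ sets of size $k$ contain $D$ and meet $A$. For $0\le h\le s-1$,
\begin{equation}\label{eq:diff}
f(n,s)-f(n,h+1)=\sum_{i=h+1}^{s-1}\binom{n-d-i}{m-1}\ge(s-1-h)\binom{n-d-s+1}{m-1}.
\end{equation}

The next claim shows that small supported sets have many extensions. It applies to every vertex, since none is isolated, and to every adjacent pair when $d\ge2$.

\begin{claim}\label{cl:ext}
Let $F$ be a supported set with $|F|\le d$.
\begin{itemize}
\item[(a)] If $\delta_d^+(H)>g(s)$, then $|\Gamma(F)|\ge(k-1)s+1-|F|$.
\item[(b)] If $x>0$ and \eqref{eq:deg} holds, then $|\Gamma(F)|\ge(\varphi^{1/m}-o(1))n\ge((k-1)x-o(1))n$. Moreover, $\deg(F)\ge cn^{k-|F|}$ for a constant $c=c(k,x)>0$.
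\end{itemize}
\end{claim}

\begin{proof}
Extend $F$ to a supported $d$-set $D$. Then $\binom{|\Gamma(D)|}{m}\ge\delta_d^+(H)$ and $\Gamma(F)\supseteq\Gamma(D)\cup(D\setminus F)$. This gives (a) and the first part of (b). Adding one vertex at a time, we now find $\Omega(n^{d-|F|})$ supported $d$-sets containing $F$. Each lies in $\Omega(n^m)$ edges, and an edge is counted at most $2^k$ times.
\end{proof}

The argument has three steps.

\smallskip
\noindent{\bf Step 1.} We dispose of small matchings.

\begin{lemma}\label{lem:small}
No sequence of counterexamples to Theorem~\ref{thm:main} has $x=0$.
\end{lemma}

Here we find many disjoint supported sets whose edges are forced into one small vertex set. For $d=k-1$ they play the role of the non-adjacent vertices of \cite{ZZL}, and we cover them one at a time. For smaller $d$ we average over them.

\smallskip
\noindent{\bf Step 2.} We prove Theorem~\ref{thm:stab}.

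Following Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov \cite{AFH}, we pass to a fractional vertex cover. Their argument examines the $d$ lightest vertices, but in our setting these may lie in no common edge. We therefore start at the lightest vertex and move through supported sets only, taking a lightest extension each time. Such a greedy choice was used by Keevash and Mycroft \cite{KM}. If the last vertex chosen is heavy, then the light vertices are almost pairwise non-adjacent. Otherwise we subtract its weight from all weights and apply a sharp tail inequality to what remains.

\smallskip
\noindent{\bf Step 3.} We find a matching of size $s$ in both structures of Theorem~\ref{thm:stab}.

We adjust the partition, use the exact degree bound to correct the sizes of its parts, and cover the exceptional vertices before all others.

\medskip
We quote four results. The first is Kahn's form of the Frankl--R\"odl--Pippenger theorem. A \emph{fractional matching} is a function $t:E(H)\to[0,\infty)$ with $\sum_{e\ni v}t(e)\le1$ for every vertex $v$.

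\begin{lemma}\cite{Kahn}\label{lem:kahn}
For all $k$ and $\theta>0$ there is $\eta>0$ with the following property. If $t$ is a fractional matching of a $k$-graph $H$ and $\sum_{e\supseteq\{u,v\}}t(e)\le\eta$ for all $u\ne v$, then $\nu(H)\ge(1-\theta)\sum_et(e)$.
\end{lemma}

The second is the sharp form of Feige's inequality together with its equality case, as given by Cao, Liu and Zhang \cite[Theorem 2.5]{CLZ}. It is restated in \cite[Section 2]{HLWY2}, and both papers derive stability from it by compactness, as we shall.

\begin{lemma}\cite{CLZ}\label{lem:tail}
Let $0<x\le1/(m+1)$, and let $\xi_1,\dots,\xi_m$ be independent nonnegative random variables with means at most $x$. Then $\mathbb P(\xi_1+\dots+\xi_m\ge1)\le1-(1-x)^m$. Equality holds only if each $\xi_i$ equals $1$ with probability $x$ and equals $0$ otherwise.
\end{lemma}

The third is the absorbing lemma of Lo and Markstr\"om, which builds on the method of \cite{RRS}. We state the special case that we need.

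\begin{lemma}\cite{LM}\label{lem:abs}
For all $k$ and $\beta,\eta>0$ there is $\rho>0$ such that the following is true for large $n$. Let $H$ be a $k$-graph on $n$ vertices. Suppose that for any two vertices $u,v$ there are at least $\eta n^{2k-1}$ sets $S\subseteq V\setminus\{u,v\}$ of size $2k-1$ such that $H[S+u]$ and $H[S+v]$ have perfect matchings. Then there is a set $Z$ of at most $\beta n$ vertices such that $H[Z\cup R]$ has a perfect matching whenever $R\subseteq V\setminus Z$, $|R|\le\rho n$ and $k$ divides $|R|$.
\end{lemma}

The fourth is due to Daykin and H\"aggkvist.

\begin{lemma}\cite{DH}\label{lem:dh}
A $k$-partite $k$-graph with parts of size $N$ has a perfect matching if every vertex has degree greater than $(1-1/k)N^{k-1}$.
\end{lemma}

We use it through the next lemma, which finishes both cases of Step 3.

\begin{lemma}\label{lem:finish}
Let $x>0$, and let $X\cup Y$ be a partition of $V$ with $|X|\ge s-o(n)$ and $|Y|\ge(k-1)s-o(n)$. Suppose that almost all sets of type $XY^{k-1}$ are edges, and that every vertex lies in $\Omega(n^{k-1})$ edges of this type. Suppose also that
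\begin{itemize}
\item[(a)] if $|X|<s$, then $Y$ spans $s-|X|$ disjoint edges;
\item[(b)] if $|Y|<(k-1)s$, then there are $(k-1)s-|Y|$ disjoint edges of type $X^2Y^{k-2}$.
\end{itemize}
Then $\nu(H)\ge s$.
\end{lemma}

\begin{proof}
Since $n\ge ks$, at most one of the inequalities in (a) and (b) holds. Let $M$ be the corresponding matching, or let $M=\emptyset$ if neither holds. Then $|M|=o(n)$ and
\begin{equation}\label{eq:room}
|X\setminus V(M)|\ge s-|M|,\qquad |Y\setminus V(M)|\ge(k-1)(s-|M|).
\end{equation}
Indeed, in (a) the first relation is an equality, in (b) the second one is, and at least $k(s-|M|)$ vertices are uncovered in total.

Call a vertex \emph{exceptional} if it lies in more than $s^{k-1}/(4k)$ non-edges of type $XY^{k-1}$. There are $o(n)$ such vertices. A matching of size $o(n)$ meets only $o(n^{k-1})$ edges through an uncovered vertex. Hence we can greedily add $o(n)$ edges of type $XY^{k-1}$ to $M$ so that it covers every exceptional vertex. This preserves \eqref{eq:room}.

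Let $N=s-|M|=(1-o(1))s$. Choose $k$ disjoint $N$-sets of uncovered vertices, one in $X$ and the others in $Y$. In the $k$-partite $k$-graph that they induce, every degree is at least $N^{k-1}-s^{k-1}/(4k)>(1-1/k)N^{k-1}$. Lemma~\ref{lem:dh} supplies the remaining $N$ edges.
\end{proof}

\section{Proof of Lemma \ref{lem:small}}

Suppose that $2\le s=o(n)$ and $\nu(H)<s$. Let $\nu_j$ be the largest number of disjoint supported $j$-sets. Then $\nu_1=n$ and $\nu_k<s$. Along a subsequence there is therefore some $j$ with $1\le j\le k-1$ such that $\nu_j/s\to\infty$ and $\nu_{j+1}=O(s)$.

Let $C$ be the union of $\nu_{j+1}$ disjoint supported $(j+1)$-sets. Then $|C|=O(s)$, and every edge has at most $j$ vertices outside $C$. Take $\nu_j$ disjoint supported $j$-sets and discard those that meet $C$. The remaining family $\mathcal F$ satisfies $|\mathcal F|/s\to\infty$ and
\begin{equation}\label{eq:trap}
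\Gamma(F)\subseteq C\quad\text{for every }F\in\mathcal F.
\end{equation}

\noindent{\bf Case 1:} $m=1$.

Here $g(s)=(k-1)(s-1)$. Take distinct $F_1,\dots,F_s\in\mathcal F$. Suppose that $i\le s$ and that we have disjoint edges $e_1,\dots,e_{i-1}$ containing $F_1,\dots,F_{i-1}$, respectively. Let $Z$ be the set of their vertices in $C$, so that $|Z|\le(k-1)(s-1)$.

Choose an edge $e_i\supseteq F_i$ with as few vertices in $Z$ as possible. If $z\in e_i\cap Z$, then $\deg(e_i-z)>|Z|$, so $z$ can be replaced by a vertex outside $Z$. Hence $e_i\cap Z=\emptyset$. By \eqref{eq:trap}, $e_i$ is disjoint from all earlier edges. After $s$ steps we have a matching of size $s$, a contradiction.

\medskip
\noindent{\bf Case 2:} $m\ge2$.

By \eqref{eq:diff} with $h=0$ we have $\delta_d^+(H)=\Omega(sn^{m-1})$. If $j<d$, then by \eqref{eq:trap} a supported $d$-set containing a member of $\mathcal F$ has degree at most $|C|^m=o(sn^{m-1})$. Thus $j\ge d$. Shrinking the members of $\mathcal F$, we obtain a family $\mathcal D$ of disjoint supported $d$-sets with $|\mathcal D|/s\to\infty$.

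Call a vertex $z$ \emph{free} if, for every set $Z\subseteq V-z$ of at most $ks$ vertices, some edge contains $z$ and misses $Z$. Let $A$ be the set of free vertices and let $h=|A|$. Free vertices can be put greedily into disjoint edges, one in each. So $h\le s-1$, and for the same reason $H-A$ has no matching of size $s-h$. Let $C'$ be the vertex set of a largest matching in $H-A$. Then $|C'|\le k(s-1-h)$, and every edge meets $A\cup C'$. Discard the $O(s)$ members of $\mathcal D$ that meet $A\cup C'$.

A vertex $z\in C'$ is not free, so some set $Z\subseteq V-z$ of at most $ks$ vertices meets all edges through $z$. At most $ks$ members of $\mathcal D$ meet $Z$. Consequently
\[
\sum_{D\in\mathcal D}\deg(D+z)\le ks\,n^{m-1}+|\mathcal D|\,ks\,n^{m-2}=o(|\mathcal D|\,n^{m-1}).
\]
Summing over $z\in C'$ and averaging over $\mathcal D$, we find $D\in\mathcal D$ with
\[
\deg(D)\le f(n,h+1)+(s-1-h)\cdot o(n^{m-1})\le f(n,s),
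\]
where the last step uses \eqref{eq:diff}. Since $D$ is supported, this contradicts $\delta_d^+(H)>f(n,s)$, and Lemma~\ref{lem:small} follows.

\section{Proof of Theorem \ref{thm:stab}}

Suppose that the theorem fails for some $\varepsilon$. Then there is a sequence of counterexamples with $x\ge\varepsilon$ that satisfies \eqref{eq:deg}. It is enough to find, along a subsequence, the required partition with $o(1)$ in place of $\varepsilon$.

Choose $\theta=\theta(n)\to0$ so slowly that $\theta\ge n^{-1/8}$ and that Lemma~\ref{lem:kahn} holds for $\theta$ with $\eta=n^{-1/2}$.

\begin{claim}\label{cl:gap}
There is a set $Z$ of $o(n)$ vertices such that every matching of $H-Z$ leaves at least $\sqrt\theta\,n$ vertices of $H-Z$ uncovered.
\end{claim}

\begin{proof}
If $x<1/k$, take $Z=\emptyset$. Now let $x=1/k$. Since $k\ge3$, we have $(1-1/k)^m\ne1/2$, and so $\varphi>1/2$.

Let $u$ and $z$ be adjacent. There are $\Omega(n^{d-1})$ sets $F\subseteq V\setminus\{u,z\}$ of size $d-1$ such that $F+u+z$ is supported. This is trivial for $d=1$, and it follows from Claim~\ref{cl:ext}(b) for $d\ge2$. For each such $F$, at least $(2\varphi-1-o(1))\binom nm$ sets of size $m$ complete both $F+u$ and $F+z$ to edges. So there are $\Omega(n^{k-1})$ sets $S$ of size $k-1$ such that $S+u$ and $S+z$ are edges.

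By Claim~\ref{cl:ext}(b), every vertex has at least $(\varphi-o(1))n$ neighbors. Thus any two vertices $u,v$ have $\Omega(n)$ common neighbors $z$. Choose a set $S_1$ as above for $u,z$ and a set $S_2$ for $z,v$, disjoint from each other and from $\{u,v\}$. This yields $\Omega(n^{2k-1})$ sets $S=S_1\cup S_2\cup\{z\}$ for which $H[S+u]$ and $H[S+v]$ have perfect matchings.

Apply Lemma~\ref{lem:abs}, letting $\beta\to0$ so slowly that the lemma applies and $\rho\ge\sqrt\theta$. Let $Z$ be the resulting set. If a matching of $H-Z$ left fewer than $\sqrt\theta\,n$ vertices uncovered, then $Z$ would absorb all but at most $k-1$ of them. This would give $\nu(H)=\lfloor n/k\rfloor\ge s$.
\end{proof}

\begin{claim}\label{cl:cover}
By deleting $o(n)$ vertices and $o(n^k)$ edges from $H$, we can obtain a $k$-graph $G$ with no isolated vertex and with $\delta_d^+(G)\ge(\varphi-o(1))\binom nm$, together with a function $w:V(G)\to[0,\infty)$ such that
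\[
\min_vw(v)=0,\qquad w(V(G))\le(x+o(1))n,\qquad w(e)\ge1\ \text{ for all }e\in E(G).
\]
\end{claim}

\begin{proof}
Take $Z$ from Claim~\ref{cl:gap}. Let $\tau$ be the maximum of $\sum_et(e)$ over the fractional matchings $t$ of $H-Z$ that put total weight at most $n^{-1/2}$ on the edges through each pair. Then $\tau\le n$, and Lemma~\ref{lem:kahn} gives $\tau\le\nu(H-Z)+\theta n$. By linear programming duality, there are nonnegative weights $y$ on the vertices and $\pi$ on the pairs of $H-Z$ such that
\[
\sum_vy(v)+n^{-1/2}\sum_P\pi(P)=\tau\qquad\text{and}\qquad y(e)+\sum_{P\subseteq e}\pi(P)\ge1\quad\text{for all }e\in E(H-Z).
\]
Call a pair $P$ \emph{bad} if $\pi(P)>n^{-1/4}$, and call a vertex \emph{bad} if it lies in more than $n^{7/8}$ bad pairs. There are at most $n^{7/4}$ bad pairs and at most $2n^{7/8}$ bad vertices.

Obtain $G$ from $H-Z$ by deleting the bad vertices and all edges that contain a bad pair. In passing from $H$ to $G$ we lose $o(n^k)$ edges in total. A $d$-set supported in $G$ loses $o(n^m)$ edges, and a vertex of $G$ loses $o(n^{k-1})$ edges. With \eqref{eq:deg} and Claim~\ref{cl:ext}(b), this proves the assertions about $G$.

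Put $y'=y/(1-k^2n^{-1/4})$. Then $y'(e)\ge1$ for all $e\in E(G)$, and $y'(V(G))\le\nu(H-Z)+O(\theta n)$. Let $\mu$ be the mean of $y'$ on $V(G)$. As $\nu(H-Z)<s$, we have $\mu\le x+o(1)$. Claim~\ref{cl:gap} gives
\[
k\,\nu(H-Z)\le|V(G)|+2n^{7/8}-\sqrt\theta\,n,
\]
so also $\mu<1/k$. Let $y_0\le\mu$ be the minimum of $y'$ on $V(G)$, and set $w=(y'-y_0)/(1-ky_0)$, as in \cite{AFH}. Then $w$ has minimum $0$, gives weight at least $1$ to each edge of $G$, and has mean $(\mu-y_0)/(1-ky_0)\le\mu$.
\end{proof}

Choose $v_1\in V(G)$ with $w(v_1)=0$. For $2\le i\le d$, let $v_i$ be a vertex of least weight in $\Gamma_G(\{v_1,\dots,v_{i-1}\})$. Each vertex chosen was also available at the previous step, so $w(v_1)\le\dots\le w(v_d)$. Put
\[
D=\{v_1,\dots,v_d\},\qquad \lambda=w(v_d),\qquad T=\{v\in V(G):w(v)\ge\lambda\}.
\]
Then $D$ is supported in $G$ and $w(D)\le(d-1)\lambda$. Let $\mathcal R$ be the family of $m$-sets $R$ with $D\cup R\in E(G)$, so that $|\mathcal R|\ge(\varphi-o(1))\binom nm$. By the choice of $v_d$, every $R\in\mathcal R$ satisfies
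\begin{equation}\label{eq:shift}
R\subseteq T\qquad\text{and}\qquad\sum_{v\in R}(w(v)-\lambda)\ge1-(d-1)\lambda-m\lambda=1-(k-1)\lambda .
\end{equation}
We may assume that $|T|/n\to p$. The first part of \eqref{eq:shift} gives $p^m\ge\varphi$, and hence
\begin{equation}\label{eq:p}
p\ge(k-1)x.
\end{equation}
Since $\lambda|T|\le w(V(G))\le(x+o(1))n$, we may also assume that $\lambda\to\lambda_0\le1/(k-1)$.

\medskip
\noindent{\bf Case 1:} $\lambda_0=1/(k-1)$.

Here $d\ge2$, because $\lambda>0$. Also $\lambda_0p\le x$, so \eqref{eq:p} is an equality. Put $Y=T$ and $X=V\setminus T$.

The function $w-\lambda\mathbf 1_T$ is nonnegative and has sum $o(n)$. Hence it is at most $1/(2k^2)$ on all but $o(n)$ vertices. A $k$-set of such vertices with at least two members in $X$ has weight at most $(k-2)\lambda+1/(2k)<1$, so it is not an edge of $G$. Thus only $o(n^k)$ edges of $H$ have two or more vertices in $X$. By Claim~\ref{cl:ext}(b), every adjacent pair lies in at least $cn^{k-2}$ edges. It follows that $X$ contains $o(n^2)$ adjacent pairs.

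Consequently, all but $o(n)$ vertices $v\in X$ have $o(n)$ neighbors in $X$. Fix such a vertex. If $F\ni v$ is supported and $|F|\le d$, then $|\Gamma(F)|\ge|Y|-o(n)$ and $|\Gamma(F)\cap X|=o(n)$. So $\Gamma(F)$ contains almost all of $Y$. Adding one vertex at a time, we see that almost all $(d-1)$-subsets of $Y$ form a supported set with $v$. By \eqref{eq:deg}, each of these $d$-sets lies in at least $\binom{|Y|}m-o(n^m)$ edges, and only $o(n^m)$ of these edges have a second vertex in $X$. Therefore almost all sets of type $XY^{k-1}$ are edges, and (i) holds.

\medskip
\noindent{\bf Case 2:} $\lambda_0<1/(k-1)$.

Define $\psi:V(G)\to[0,1]$ by $\psi(v)=0$ for $v\notin T$ and
\[
\psi(v)=\min\left\{1,\ \frac{w(v)-\lambda}{1-(k-1)\lambda}\right\}\qquad\text{for }v\in T.
\]
By \eqref{eq:shift}, $\psi(R)\ge1$ for all $R\in\mathcal R$. Along a subsequence, the value of $\psi$ at a uniformly random vertex converges in distribution to a random variable $\xi$ with values in $[0,1]$. By \eqref{eq:p},
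\begin{equation}\label{eq:mean}
\mathbb E\,\xi\le\frac{x-p\lambda_0}{1-(k-1)\lambda_0}\le x.
\end{equation}
Let $\xi_1,\dots,\xi_m$ be independent copies of $\xi$. The points of $[0,1]^m$ with coordinate sum at least $1$ form a closed set, so the Portmanteau theorem gives
\[
\mathbb P(\xi_1+\dots+\xi_m\ge1)\ge\limsup\frac{m!\,|\mathcal R|}{|V(G)|^m}\ge\varphi\ge1-(1-x)^m.
\]
Lemma~\ref{lem:tail} applies because $x\le1/k\le1/(m+1)$. It shows that $\varphi=1-(1-x)^m$, and that $\xi$ equals $1$ with probability $x$ and $0$ otherwise. If $m=1$, then $\varphi=(k-1)x>x$, a contradiction. So $m\ge2$.

The set $\{v:\psi(v)\ge1/m\}$ has size $(x+o(1))n$, lies in $T$, and meets every $R\in\mathcal R$. Hence
\[
1-(1-x)^m\le p^m-(p-x)^m.
\]
The right-hand side is strictly increasing in $p$ on $[x,1]$, so $p=1$. Now \eqref{eq:mean} and $\mathbb E\,\xi=x$ give $\lambda_0(1-(k-1)x)\le0$, which means that $\lambda_0=0$. In particular, $\psi$ and $\min\{w,1\}$ differ by $o(1)$ at every vertex.

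Put $Y=\{v\in V(G):w(v)<1/k\}$ and $X=V\setminus Y$. Then $|X|=(x+o(1))n$ and $D\subseteq Y$. The set $Y$ spans no edge of $G$, so it spans $o(n^k)$ edges of $H$.

Let $D'\subseteq Y$ be any $d$-set supported in $G$. Every $m$-set that completes $D'$ to an edge of $G$ meets $X$, and only $(\varphi+o(1))\binom nm$ sets of size $m$ meet $X$. So almost all $m$-sets meeting $X$ complete $D'$ to an edge. As $m\ge2$, it follows that $\Gamma_G(D')$ contains almost all of $Y$.

Replacing any one vertex of $D'$ by a vertex of $\Gamma_G(D')\cap Y$ gives another $d$-subset of $Y$ that is supported in $G$. Starting from $D$ and replacing $v_1,\dots,v_d$ in turn, we conclude that almost all $d$-subsets of $Y$ are supported in $G$. Since $d\le k-2$, the previous paragraph now shows that almost all sets of types $XY^{k-1}$ and $X^2Y^{k-2}$ are edges. Thus (ii) holds, and Theorem~\ref{thm:stab} is proved.

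\section{Proof of Theorem \ref{thm:main}}

Take a sequence of counterexamples. By Lemma~\ref{lem:small}, $x>0$. Apply Theorem~\ref{thm:stab} with $\varepsilon$ tending to $0$ slowly. We obtain partitions $V=X\cup Y$ for which almost all sets of type $XY^{k-1}$ are edges, and we may assume that the same alternative holds for all $n$. Both parts have size $\Omega(n)$. An unsupported $d$-subset of $Y$ lies in $\Omega(n^m)$ non-edges of type $XY^{k-1}$. Therefore
\begin{equation}\label{eq:supp}
\text{almost all $d$-subsets of $Y$ are supported.}
\end{equation}
In each case we move $o(n)$ vertices between the parts and verify the hypotheses of Lemma~\ref{lem:finish} for the new partition $X'\cup Y'$. Such a move does not affect \eqref{eq:supp} or the conclusions of Theorem~\ref{thm:stab}. In particular, since $n\ge ks$, we shall have $|X'|\ge s-o(n)$ and $|Y'|\ge(k-1)s-o(n)$.

\medskip
\noindent{\bf Case 1:} Alternative (i) holds.

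Take $c$ from Claim~\ref{cl:ext}, and put $\alpha=\min\{c,1/k\}/20$. Let $X'$ be the set of vertices with fewer than $\alpha n$ neighbors in $X$, and let $Y'=V\setminus X'$. Since $X$ contains $o(n^2)$ adjacent pairs, $|X\setminus X'|=o(n)$. Since $|X|\ge(1/k-o(1))n$, each vertex of $Y\cap X'$ lies in $\Omega(n^{k-1})$ non-edges of type $XY^{k-1}$, and so $|Y\cap X'|=o(n)$.

A vertex $v\in X'$ has at most $2\alpha n$ neighbors in $X'$. By Claim~\ref{cl:ext}(b), it lies in at least $(c-2\alpha)n^{k-1}$ edges whose other vertices are all in $Y'$. In the same way, since $d\ge2$,
\begin{equation}\label{eq:pair}
\text{an adjacent pair meeting $X'$ lies in $\Omega(n^{k-2})$ edges whose other vertices are all in $Y'$.}
\end{equation}
A vertex of $Y'$ has at least $\alpha n/2$ neighbors in $X'$. So \eqref{eq:pair} shows that it too lies in $\Omega(n^{k-1})$ edges of type $X'(Y')^{k-1}$. It remains to check (a) and (b) of Lemma~\ref{lem:finish}.

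For (a), suppose that $|X'|<s$ along a subsequence. Then $1-(k-1)x\le x$, so $x=1/k$. Put $q=(1-1/k)^m$. By \eqref{eq:deg} and \eqref{eq:supp}, the average degree of a $d$-subset of $Y'$ is at least $(q-o(1))\binom nm$. The edges with two or more vertices in $X'$ contribute $o(n^m)$ to this average. The edges with exactly one vertex in $X'$ contribute at most
\[
\left(\frac mk\Big(1-\frac1k\Big)^{m-1}+o(1)\right)\binom nm=\left(\frac{m}{k-1}\,q+o(1)\right)\binom nm .
\]
As $m\le k-2$, the set $Y'$ spans $\Omega(n^k)$ edges, and hence $\Omega(n)$ disjoint edges. Only $s-|X'|=o(n)$ are needed.

For (b), suppose that $t=(k-1)s-|Y'|\ge1$, and recall that $t=o(n)$. By Claim~\ref{cl:ext}(a), every vertex has at least $(k-1)s$ neighbors, so at least $t$ of them are in $X'$. Thus $X'$ contains at least $t|X'|/2\ge tn/(3k)$ adjacent pairs. A set of at most $2t$ vertices meets at most $4\alpha tn\le tn/(5k)$ of these pairs. Hence $X'$ contains $t$ disjoint adjacent pairs. By \eqref{eq:pair}, they extend greedily to $t$ disjoint edges of type $(X')^2(Y')^{k-2}$.

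\medskip
\noindent{\bf Case 2:} Alternative (ii) holds.

We first show that, for some constant $c_1>0$,
\begin{equation}\label{eq:light}
\text{every vertex $v$ lies in at least $c_1n^{k-1}$ edges $e$ with $|(e-v)\cap X|\le1$.}
\end{equation}
By Claim~\ref{cl:ext}(b), every supported set $F$ with $|F|\le d$ satisfies $|\Gamma(F)\cap Y|\ge((k-2)x-o(1))n$. So there are $\Omega(n^{d-1})$ supported $d$-sets $D\ni v$ with $D-v\subseteq Y$. Each of them has degree at least $(1-(1-x)^m-o(1))\binom nm$. The number of $m$-sets with two or more vertices in $X$ is only
\[
\big(1-(1-x)^m-mx(1-x)^{m-1}+o(1)\big)\binom nm,
\]
and \eqref{eq:light} follows.

Fix a constant $\alpha>0$ that is small in terms of $c_1$ and $k$. Let $X'$ be the set of vertices $v$ that lie in at least $\alpha n^{k-1}$ edges $e$ with $e-v\subseteq Y$, and let $Y'=V\setminus X'$. Since $Y$ spans $o(n^k)$ edges, $|Y\cap X'|=o(n)$. Since $|Y|\ge n/2$ and almost all sets of type $XY^{k-1}$ are edges, $|X\setminus X'|=o(n)$.

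Every vertex lies in $\Omega(n^{k-1})$ edges of type $X'(Y')^{k-1}$. This follows from the definition for the vertices of $X'$, and from \eqref{eq:light} for those of $Y'$. Moreover, $H[Y']$ has maximum vertex degree at most $2\alpha n^{k-1}$.

To check (a) of Lemma~\ref{lem:finish}, suppose that $t=s-|X'|\ge1$. A supported $d$-subset of $Y'$ lies in more than $f(n,s)$ edges, of which at most $f(n,|X'|+1)$ meet $X'$. By \eqref{eq:diff}, it lies in more than $(t-1)\binom{n-d-s+1}{m-1}$ edges of $H[Y']$. Together with \eqref{eq:supp}, this gives
\[
|E(H[Y'])|>c_2(t-1)n^{k-1},
\]
where $c_2>0$ depends only on $k$. If $\nu(H[Y'])\le t-1$, then a set of at most $k(t-1)$ vertices meets all these edges, so $|E(H[Y'])|\le2\alpha k(t-1)n^{k-1}$. This is impossible for $\alpha<c_2/(2k)$. Hence (a) holds.

Condition (b) asks for $o(n)$ disjoint edges of type $(X')^2(Y')^{k-2}$. They exist because $H$ has $\Omega(n^k)$ edges of this type.

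\medskip
In both cases Lemma~\ref{lem:finish} gives $\nu(H)\ge s$. This contradiction proves Theorem~\ref{thm:main}.

\section{Concluding remarks}

If isolated vertices are permitted, a third example enters. The $k$-graph $H^k_{n,k,s}$ consists of a clique on $ks-1$ vertices together with isolated vertices, and its minimum positive $d$-degree is $\binom{ks-1-d}{k-d}\ge g(s)$. Theorem~\ref{thm:main} settles this version of the problem as well.

\begin{theorem}\label{thm:iso}
For every $k\ge3$ there is $n_1$ with the following property. Let $1\le d\le k-1$, $n\ge n_1$ and $2\le s\le n/k$. The maximum of $\delta_d^+(H)$ over all $k$-graphs $H$ on $n$ vertices with no matching of size $s$ is
\[
\max\left\{\binom{n-d}{k-d}-\binom{n-d-s+1}{k-d},\ \binom{ks-1-d}{k-d}\right\}.
\]
\end{theorem}

\begin{proof}
The value is attained by $H^1_{n,k,s}$ or $H^k_{n,k,s}$. Suppose that $\delta_d^+(H)$ exceeds it.

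If $m=1$, then $\delta_d^+(H)>k(s-1)$. The replacement argument of Section 3 then gives an edge that misses any prescribed set of at most $k(s-1)$ vertices. Hence $\nu(H)\ge s$.

If $m\ge2$, delete the isolated vertices, and let $n'$ vertices remain. Then $\binom{n'-d}m\ge\delta_d^+(H)$, which forces $n'\ge ks$. It also forces $n'\ge n_0$ when $n_1$ is large, because $f(n,s)\ge\binom{n-d-1}{m-1}$. Since $f(n',s)\le f(n,s)$, Theorem~\ref{thm:main} gives $\nu(H)\ge s$.
\end{proof}

For $d=0$ the minimum positive degree is the number of edges, and the formula of Theorem~\ref{thm:iso} becomes that of the Erd\H os Matching Conjecture \cite{Erd}. Chi, Sun and Wang \cite{CSW} recently proved that conjecture for fixed $k$ and large $s$. Theorem~\ref{thm:iso} shows that the same two hypergraphs are extremal for every $d\ge1$ when $n$ is large.

Our proof uses compactness and gives no explicit value of $n_0$.

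\begin{problem}
How small can $n_0$ be in Theorem~\ref{thm:main}? For $d=k-1$, does the theorem hold for every $n\ge ks$?
\end{problem}

When $k$ divides $n$, a tight Hamilton cycle contains a perfect matching. So the two examples for Theorem~\ref{thm:main} also give lower bounds in the following problem.

\begin{problem}
For $2\le d\le k-2$, find the asymptotic minimum positive $d$-degree that forces a tight Hamilton cycle in a $k$-graph with no isolated vertex. For which $d$ is it $\big((1-1/k)^{k-d}+o(1)\big)\binom n{k-d}$?
\end{problem}

\end{document}
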